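\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\E{\mathbb E}
\newcommand\bbP{\mathbb P}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cH{\mathcal H}
\DeclareMathOperator\Gap{Gap}
\DeclareMathOperator\supp{supp}

\begin{document}

\title{Polar Code Moderate Deviation:\\ The Exact Region and the Scaling Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polar codes trade error probability against gap to capacity. Wang and Duursma described a region of pairs $(\beta,1/\mu')$ for which block error probability $2^{-N^\beta}$ and gap $N^{-1/\mu'}$ can be had together. They tied this region to the scaling exponent through an unproved hypothesis, the \emph{Scaling Assumption}, and left open whether the region can be enlarged.

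We find the exact region for every binary memoryless symmetric channel under successive cancellation decoding. No hypothesis is needed, and the converse matches the achievability.

We then prove the Scaling Assumption for all erasure probabilities outside a set of Hausdorff dimension less than one. For those channels we determine the optimal gap within a constant factor for every $0<\beta<1/2$. We do not show that the exceptional set is empty.
\end{abstract}

\section{Introduction}

\subsection{Three Regimes}

Let $W$ be a binary memoryless symmetric (BMS) channel of capacity $I(W)$. A polar code \cite{Arikan09} has block length $N=2^n$, rate $R$, and block error probability $P$. In this paper the kernel is Ar\i kan's and the decoder is successive cancellation. The relation among $N$, $P$, and the gap $I(W)-R$ has been studied in three regimes.

\subsubsection{Error Exponent Regime}
At a fixed rate below capacity, the best $P$ is $2^{-N^{1/2+o(1)}}$ \cite{AT09}. The second-order term is found in \cite{HMTU13}.

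\subsubsection{Scaling Exponent Regime}
At a fixed $P$, the gap decays roughly as $N^{-1/\mu}$. The lower bound $\mu\ge3.579$ is from \cite{HAU14}. The upper bounds $3.639$ for erasure channels and $4.714$ for BMS channels are from \cite{MHU16}. The latter is lowered to $4.63$ in \cite{WLVG22}.

The value $\mu\approx3.627$ usually quoted for erasure channels rests on the \emph{Scaling Assumption} \cite[Assumption~1]{HAU14}; see also \cite{FV14}. Let $Z_n$ be the erasure probability of a random synthetic channel. The assumption is that, for one number $\mu$,
\begin{equation}\label{eq:SA}
\lim_{n\to\infty}2^{n/\mu}\,\bbP(z_1\le Z_n\le z_2\mid Z_0=z)\text{ exists in }(0,\infty)
\end{equation}
whenever $0<z<1$ and $0<z_1<z_2<1$. To our knowledge it has not been shown that any $z$ satisfies \eqref{eq:SA}.

\subsubsection{Moderate Deviations Regime}
Here $P\approx2^{-N^{\beta'}}$ and the gap is about $N^{-1/\mu'}$. Following \cite{GX13,MHU16}, Wang and Duursma \cite[Theorem~6]{WD18} proved that erasure channels achieve $(\beta',\mu')$ if
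\[
\frac{1-\pi}{\mu'-\mu^*\pi}+H_2\Bigl(\frac{\beta'\mu'}{\mu'-\mu^*\pi}\Bigr)<1\quad\text{for all }\pi\in[0,1].
\]
Here $H_2$ is the binary entropy and $\mu^*\ge\mu$ is a number certified by an auxiliary function. In geometric terms, $(\beta',1/\mu')$ lies under the convex envelope of the point $(0,1/\mu^*)$ and the curve $1-H_2$. They use \eqref{eq:SA} to let $\mu^*$ tend to $\mu$. The result is extended to other channels and kernels in \cite{WD18b,Wang21}. We know of no matching converse.

Theorem~\ref{thm:region} replaces $\mu^*$ by the channel's own scaling exponent and proves the converse. Theorem~\ref{thm:SA} proves \eqref{eq:SA} for almost every $z$. Theorem~\ref{thm:sharp} then gives the gap within a constant factor.

\subsection{The Obstacle to the Scaling Assumption}

As a function of $z$, the probability in \eqref{eq:SA} is an average of $2^n$ indicators of short intervals. These intervals are images of $[z_1,z_2]$ under compositions of $\sqrt z$ and $1-\sqrt{1-z}$, the inverse maps already used in \cite{HAU14}. Transfer operators give weak convergence of the normalized average. Pointwise convergence asks for much more: the heavily overlapping intervals must be evenly spread at the scale of their own length.

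This is a question of absolute continuity for an overlapping iterated function system. For such systems there are dimension formulas \cite{Rapaport24,BKT25}, and there is absolute continuity for almost every member of suitable families \cite{BSSS21}. We need absolute continuity, with a rate of convergence, for one given system.

\subsection{Bypassing the Obstacle}

Two compositions that begin with different maps cannot have nearly the same shape (Lemma~\ref{lem:shape}). This is a version of the separation condition of B\'ar\'any, Kolossv\'ary, and Troscheit \cite{BKT25}; we verify it by monodromy. There are so many compositions that their graphs must nevertheless come close very often. Each near encounter lets us cancel a fixed fraction of an oscillating sum.

The cancellation under majorants follows Dolgopyat \cite{Dolgopyat98}, whose method gives Fourier decay of self-conformal measures in \cite{ARW23,BS23}. The counting of encounters was suggested by local smoothing \cite{Wolff00} and the broad--narrow dichotomy \cite{BG11}.

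\section{Preliminary}

\subsection{Channels and Codes}

Assume $0<I(W)<1$. One step of polarization turns $W$ into $W'$ (a \emph{doubling}) or $W''$ (a \emph{squaring}). Write $I=I(W)$ and let $Z=Z(W)$ be the Bhattacharyya parameter. We use these facts, collected in \cite[Section~I]{HAU14}:
\begin{gather}
Z(W'')=Z^2,\qquad Z\sqrt{2-Z^2}\le Z(W')\le2Z-Z^2,\label{eq:Z}\\
I(W')+I(W'')=2I,\qquad I^2\le I(W')\le I,\qquad 1-Z\le I\le\sqrt{1-Z^2}.\label{eq:I}
\end{gather}
Let $I_n,Z_n$ be the parameters after $n$ independent fair steps.

A polar code is any subset of the $N=2^n$ synthetic channels. Its block error probability lies between $\max Z^2/4$ and $\sum Z$, both taken over the subset \cite[Section~I]{HAU14}. Let $\Gap_n(P)$ be the least $(I(W)-R)_+$ among codes with block error probability at most $P$. Put
\begin{equation}\label{eq:G}
G_n(\delta):=I(W)-\bbP(Z_n\le\delta)=\E[I_n;Z_n>\delta]-\E[1-I_n;Z_n\le\delta].
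\end{equation}
Then
\begin{equation}\label{eq:sandwich}
G_n(2\sqrt P)\le\Gap_n(P)\le G_n(P/N)_+.
\end{equation}

\subsection{The Scaling Exponent of a Channel}

Let $a:=\min(2^{-96},Z(W),1-Z(W))$ and call $[a,1-a]$ the \emph{bulk}. Define $\mu=\mu(W)$ by
\[
p_n:=\bbP(a\le Z_n\le1-a),\qquad 2^{-1/\mu}=\lambda:=\limsup_{n\to\infty}p_n^{1/n}.
\]
The case $\beta=0$ of Theorem~\ref{thm:region} shows that this is the usual scaling exponent. In particular $\lambda<1$ by \cite{MHU16}. Set
\[
\kappa_t:=\frac{1+2^{-t}}2,\qquad\theta:=-\log_2(2\lambda-1),\qquad\beta_*:=1-\frac1{2\lambda},
\]
so that $\kappa_\theta=\lambda$. The number $\theta$ already appears among the questions of \cite{WD18}. Finally let
\begin{equation}\label{eq:F}
F(\beta):=\max_{0\le t\le\theta}(-\log_2\kappa_t-t\beta)=
\begin{cases}1/\mu-\theta\beta,&0\le\beta\le\beta_*,\\ 1-H_2(\beta),&\beta_*\le\beta\le1/2.\end{cases}
\end{equation}
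In the second case the maximum is attained at $2^{-t}=\beta/(1-\beta)$.

\begin{lemma}\label{lem:tails}
We have $\lambda\ge3/4$, hence $\theta\le1$ and $\beta_*\ge1/3$. Moreover
\[
\E[\sqrt{Z_n};Z_n<a]+\E[\sqrt{1-Z_n};Z_n>1-a]\le\sum_{m<n}p_m\,0.73^{\,n-m-1}.
\]
\end{lemma}

\begin{lemma}\label{lem:X}
Let $X_0=64$, and let $X_{j+1}$ be $2X_j+32$ or $\max(X_j-1,64)$ with equal probability. For $0<t\le1$ there is $C$ such that, for all $j\ge0$ and $L\ge1$,
\[
\text{(a)}\quad\bbP(X_j\le L)\le\frac{CL^t\kappa_t^j}{\sqrt{j+1}},\qquad\qquad
\text{(b)}\quad\sum_{j\ge0}\kappa_t^{-j}\,\bbP(X_j\le L)\le CL^t.
\]
\end{lemma}
\begin{IEEEproof}
See Appendices~\ref{pf:tails} and~\ref{pf:X}.
\end{IEEEproof}

\subsection{Erasure Channels Run Backward}

On erasure channels the two steps are $\phi_0(z)=z^2$ and $\phi_1(z)=2z-z^2$. We work in the coordinate $x=\ln\frac z{1-z}\in\bbR$; derivatives and integrals are taken in $x$. Then $\phi_0'=2/(1+z)$ and $\phi_1(x)=-\phi_0(-x)$.

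Let $\psi_i:=\phi_i^{-1}$. With $y=\sqrt z$ we get $\psi_0'=(1+y)/2$ and $(\ln\psi_0')'=y(1-y)/2$. For a binary word $w=w_1\cdots w_n$ let $\psi_w:=\psi_{w_1}\circ\dots\circ\psi_{w_n}$. Then
\begin{equation}\label{eq:dist}
\tfrac12<\psi_i'<1,\qquad|(\ln\psi_i')'|\le1-\psi_i',\qquad|(\ln\psi_w')'|\le1,
\end{equation}
the last by induction.

The \emph{greedy} rule applies $\phi_0$ when $x\ge0$ and $\phi_1$ otherwise. It brings any bounded set into $[-\ln3,\ln3]$ in bounded time and keeps it there, and there $\phi_i'\ge8/7$. Apply it to the midpoint of an interval $J$ until the accumulated derivative first reaches $1/(2|J|)$. By \eqref{eq:dist}, every short enough $J$ in a given bounded set has a word $w$ with
\begin{equation}\label{eq:greedy}
J\subset\psi_w([-2,2]),\qquad\psi_w'\le2e^4|J|\ \text{ on }[-2,2].
\end{equation}

Let $Tf:=\frac12\sum_if\circ\phi_i$, so that $T^nf(Z_0)=\E f(Z_n)$. Its adjoint is $\cL g:=\frac12\sum_i\psi_i'\cdot g\circ\psi_i$.

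\begin{lemma}\label{lem:rho}
There are $\lambda_0\in[3/4,1)$ and $\rho>0$ with $\cL\rho=\lambda_0\rho$, with $\ln\rho$ $1$-Lipschitz, and with $\rho(x)=O(e^{|x|/4})$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{pf:rho}.
\end{IEEEproof}

The \emph{backward chain} is the Markov chain that moves in $n$ steps from $x$ to $\psi_w(x)$ with probability
\begin{equation}\label{eq:pi}
\pi_w(x):=\frac{\psi_w'(x)\,\rho(\psi_w(x))}{(2\lambda_0)^n\rho(x)}.
\end{equation}
It reads $w$ from right to left. Note that $\ln\pi_w$ is $3$-Lipschitz.

A \emph{test function} is a compactly supported Lipschitz $f\ge0$ with $\int f\rho=1$. Put $f_k:=\lambda_0^{-k}T^kf$, which is again a test function. If the chain starts with law $f\rho\,dx$, then by duality its position $x_k$ after $k$ steps has law $\nu_k:=f_k\rho\,dx$.

\begin{lemma}\label{lem:chain}
The following hold for all $k,t\ge0$. The constants $C,k_f$ may depend on the test functions; $c>0$ and $A$ do not.
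\begin{itemize}
\item[(a)] $\bbP(|x_k|>y)\le Ce^{-y/4}$.
\item[(b)] For each $\epsilon>0$ there are $A,c,C$ such that, with probability at least $1-Ce^{-ct}$, at most $\epsilon t$ of $x_k,\dots,x_{k+t-1}$ lie outside $[-A,A]$.
\item[(c)] If $u$ is the word read between times $k$ and $k+t$, then $\E\psi_u'(x_k)\le Ce^{-ct}$.
\item[(d)] For each $A$ and $\delta>0$ there are $c,k_f$ such that $\nu_k(J)\ge c$ for $k\ge k_f$ and all intervals $J\subset[-A,A]$ of length $\delta$.
\item[(e)] If $\tilde\nu_k$ comes from another test function, then $|\int g\,d(\nu_k-\tilde\nu_k)|\le Ce^{-ck}(\|g\|_\infty+\|g'\|_\infty)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{pf:chain}.
\end{IEEEproof}

\begin{lemma}\label{lem:shape}
For each $A$ there are $K\ge2$ and $C_1\ge1$ with the following properties. Write $\|D\|_x:=\max_{1\le j\le K}|D^{(j)}(x)|$.
\begin{itemize}
\item[(a)] For all words $v$, points $x$, and smooth $D$, we have $\|\psi_v\|_x\le C_1\psi_v'(x)$ and $\|D\|_{\psi_v(x)}\le C_12^{K|v|}\|D\circ\psi_v\|_x$.
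\end{itemize}
Now let $u$ end in $0v$, let $\tilde u$ end in $1v$, let $|\psi_v(x)|\le A$, and put $D=\psi_u-\psi_{\tilde u}$.
\begin{itemize}
\item[(b)] $\|D\|_x\ge C_1^{-1}2^{-K|v|}\max(\psi_u'(x),\psi_{\tilde u}'(x))$.
\item[(c)] For every unit interval $J\ni x$, we have $\sup_{y\in J}\|D\|_y\le C_1\|D\|_x$ and $\|D\|_x\le C_1\sup_J|D'|$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{pf:shape}.
\end{IEEEproof}

\section{Main Result}

\begin{theorem}\label{thm:region}
For every BMS channel $W$ with $0<I(W)<1$ there is $P_0>0$ with the following property. If $P_n\le P_0$ and $\frac1n\log_2\log_2(1/P_n)\to\beta\in[0,1/2)$, then
\[
\liminf_{n\to\infty}\frac{-\log_2\Gap_n(P_n)}n=F(\beta).
\]
\end{theorem}

\begin{theorem}\label{thm:SA}
Let $\mu_0:=-1/\log_2\lambda_0$. There is a set $\mathcal E\subset(0,1)$ of Hausdorff dimension less than one such that each $z\notin\mathcal E$ has a number $q(z)\in(0,\infty)$ with
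\[
\lim_{n\to\infty}2^{n/\mu_0}\,\bbP(z_1\le Z_n\le z_2\mid Z_0=z)=q(z)\int_{z_1}^{z_2}\rho\Bigl(\ln\frac y{1-y}\Bigr)\frac{dy}{y(1-y)}
\]
for all $0<z_1<z_2<1$. In particular, all these erasure channels have scaling exponent $\mu_0$.
\end{theorem}

Below, $\asymp$ means that for large $n$ the ratio lies between two positive constants.

\begin{theorem}\label{thm:sharp}
(a) For an erasure channel with erasure probability outside $\mathcal E$,
\[
\Gap_n(P)\asymp N^{-1/\mu_0}\bigl(\log(1/P)\bigr)^\theta\qquad\text{uniformly for }2^{-N^{\beta_*}}\le P\le1/N.
\]
(b) For every BMS channel with $0<I(W)<1$ and every fixed $\beta\in(\beta_*,1/2)$,
\[
\Gap_n(2^{-N^\beta})\asymp N^{H_2(\beta)-1}/\sqrt{\log N}.
\]
\end{theorem}
\begin{IEEEproof}
Section~\ref{sec:sketch} outlines the arguments. Theorems~\ref{thm:region} and~\ref{thm:sharp} are proved in Section~\ref{sec:gap}, and Theorem~\ref{thm:SA} in Section~\ref{sec:SA}.
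\end{IEEEproof}

The numerical estimate $\mu_0\approx3.627$ gives $\theta\approx0.617$ and $\beta_*\approx0.395$. No proof uses these values.

Say that a series of codes, one for each $n$, \emph{achieves} $(\beta',\mu')$ if $\liminf\frac{\log(-\log P)}{\log N}\ge\beta'$ and $\liminf\frac{-\log(I(W)-R)}{\log N}\ge1/\mu'$.

\begin{corollary}\label{cor:region}
For $0<\beta'<1/2$, the pair $(\beta',\mu')$ is achievable if and only if $1/\mu'\le F(\beta')$. No interior point of the segment from $(0,1/\mu)$ to $(1/2,0)$ is achievable.
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{thm:region}. Note that $\Gap_n$ is monotone and that $F$ is continuous, convex, and not affine.
\end{IEEEproof}

This answers the convex hull question of \cite{WD18} in the negative.

\section{Sketch of Proofs}\label{sec:sketch}

\subsection{Estimate the Gap}

We sort synthetic channels by the last time $m$ at which their ancestor was in the bulk. This time takes the place of the pockets of \cite{WD18}. Afterwards, each squaring of a good channel adds about one to $\log_2\log_2(1/Z)$. So the gap is governed by $p_m$ times the chance of at most $\beta n$ squarings in $n-m$ steps. This holds from below as well as from above.

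\subsection{Smooth the Backward Chain}

By Lemma~\ref{lem:chain}(e), the laws $\nu_n$ converge at low frequencies. To control a high frequency $\xi$, we build the words one letter at a time. At regular stages we pair words whose phases $\xi\psi_u$ are close but not parallel, and cancel a small part of each pair. Lemma~\ref{lem:shape} shows that few words avoid frequent pairing. Cancellation occurs only between nearby points, so it bounds localized Fourier transforms. This is what yields convergence in $L^1$.

\section{Proof of Theorems \ref{thm:region} and \ref{thm:sharp}}\label{sec:gap}

Constants in this section may depend on $W$ and $\beta$.

\subsection{Bound the Gap from Above}

Suppose $Z_n<a$ and the last visit to the bulk is at time $m$. Then $Z_i<a$ for $m<i\le n$. By \eqref{eq:Z}, from time $m+1$ on, $-\log_2Z_i-32$ dominates the chain of Lemma~\ref{lem:X} driven by the same steps. With \eqref{eq:I}, \eqref{eq:G}, and Lemma~\ref{lem:tails}, this gives
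\begin{equation}\label{eq:up}
G_n(2^{-L})\le\sum_{m<n}p_m\,\bbP(X_{n-m-1}\le L)+2\sum_{m\le n}p_m\,0.73^{\,n-m}.
\end{equation}

\subsection{Bound the Gap from Below}

Put $L_i:=-\log_2Z_i$. Fix $k_0$ such that $k_0$ squarings take any point of the bulk to $L_i\ge\log_2(1/a)+17$. Fix an integer $k_1>k_0+\log_2\log_2(1/a)$. For large $L$ let $\ell:=\lfloor\log_2L\rfloor-k_1$.

Let $\ell\le j\le4\ell$ and $m:=n-k_0-j\ge0$. Consider the event that $Z_m$ is in the bulk, the next $k_0$ steps are squarings, and exactly $\ell$ of the last $j$ steps are squarings. It has probability $p_m2^{-k_0-j}\binom j\ell$. On it $L_n\le2^{k_0+\ell}\log_2(1/a)<L$.

Among the last $j$ steps, give a doubling the weight $2^{-i}$ if it follows exactly $i$ of the squarings. Let $Y$ be the total weight. The $\ell+1$ runs of doublings have equal conditional mean length, so the conditional mean of $Y$ is at most $2(j-\ell)/(\ell+1)\le6$. Hence $Y\le16$ with conditional probability at least $1/2$. In that case $L_i\ge L_{m+k_0}-16>\log_2(1/a)$ for $m+k_0\le i\le n$.

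The last visit to the bulk then lies in $[m,m+k_0)$, so each path is counted for at most $k_0$ values of $m$. Also $I_n\ge1/2$. Now \eqref{eq:G} gives
\begin{equation}\label{eq:low}
G_n(2^{-L})\ge c\sum_{\ell\le j\le\min(4\ell,\,n-k_0)}p_{n-k_0-j}\binom j\ell2^{-j}-2^{-L}.
\end{equation}
In view of \eqref{eq:sandwich}, we use \eqref{eq:up} with $2^{-L}=P/N$ and \eqref{eq:low} with $2^{-L}=2\sqrt P$.

\subsection{Proof of Theorem \ref{thm:region}}

We have $p_m\le\lambda^{m}2^{o(m)}$, and $\kappa_t\ge\lambda$ for $t\le\theta$. So \eqref{eq:up} and Lemma~\ref{lem:X}(a) give $\Gap_n(P_n)\le2^{t\beta n+o(n)}\kappa_t^n$ for $0<t\le\theta$. By \eqref{eq:F} the liminf is at least $F(\beta)$. The reverse inequality has three cases.

If $\beta\ge\beta_*$, keep only $j=n-k_0$ in \eqref{eq:low}. Since $p_0=1$, this term is $2^{-n(1-H_2(\beta))+o(n)}$.

If $0<\beta<\beta_*$, let $m\to\infty$ along a sequence with $p_m^{1/m}\to\lambda$. Take $n:=\lceil m/(1-\beta/\beta_*)\rceil$ and $j:=n-k_0-m$, so that $\ell/j\to\beta_*$. Since $1-H_2(\beta_*)=1/\mu-\theta\beta_*$, this term is
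\[
2^{-m/\mu-j(1/\mu-\theta\beta_*)+o(n)}=2^{-n(1/\mu-\theta\beta)+o(n)}.
\]

If $\beta=0$, put $\delta:=(a/200)^2$ and $P_0:=\delta^2/4$. By \eqref{eq:I}, \eqref{eq:G}, and Lemma~\ref{lem:tails},
\[
\Gap_n(P_n)\ge G_n(\delta)\ge ap_n-\frac a{200}\sum_{m<n}p_m\,0.73^{\,n-m-1}.
\]
Suppose $\Gap_n(P_n)\le Cr^n$ for all $n$, where $0.74\le r<\lambda$. Induction then gives $p_n\le(2C/a)r^n$, contradicting the definition of $\lambda$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:sharp}}

(a) Theorem~\ref{thm:SA} gives $\lambda=\lambda_0$ and $p_m\asymp\lambda^m$. The upper bound follows from \eqref{eq:up} and Lemma~\ref{lem:X}(b) with $t=\theta$, because $\log(N/P)\le2\log(1/P)$. For the lower bound use
\[
\lambda^{-j}\binom j\ell2^{-j}=2^{\theta\ell}\binom j\ell\beta_*^\ell(1-\beta_*)^{j-\ell}.
\]
By Stirling's formula this is at least $c2^{\theta\ell}/\sqrt\ell$ when $\sqrt\ell\le\ell/\beta_*-j\le2\sqrt\ell$. We have $\ell\le\beta_*n$, and $\ell\to\infty$ uniformly in $P$. So these $j$ all occur in \eqref{eq:low}, with $n-k_0-j\to\infty$. Together they contribute at least $c\lambda^n2^{\theta\ell}$. The subtracted term is at most $2N^{-1/2}=o(\lambda^n)$.

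(b) Take $2^{-t}=\beta/(1-\beta)$, so that $\kappa_t>\lambda$. Then \eqref{eq:up} and Lemma~\ref{lem:X}(a) bound the gap by $C2^{t\beta n}\kappa_t^n/\sqrt n$. By Stirling's formula, the term $j=n-k_0$ of \eqref{eq:low} has the same order. \hfill\IEEEQED

\section{Proof of Theorem \ref{thm:SA}}\label{sec:SA}

Fix a test function $f$, a length $n$, and a frequency $\xi$ that is large in terms of $f$. Constants never depend on $n$ or $\xi$. Those named $C$ or $k_f$ may depend on $f$, and the others do not.

Run the backward chain for $n$ steps from $s\sim\nu_0$, and let $w$ be the word read. Put
\[
w^t:=w_1\cdots w_t,\qquad s_t:=\psi_{w_{t+1}\cdots w_n}(s),\qquad R_t:=\xi\,\psi_{w^t}'(s_t).
\]
Then $s_t\sim\nu_{n-t}$ and $s_0=\psi_{w^t}(s_t)$. Given $s_t$, the prefix $w^t$ equals $u$ with probability $\pi_u(s_t)$. Also $R_0=\xi$ and $R_t/2<R_{t+1}<R_t$.

\subsection{Choose the Parameters}

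The order of the choices matters.
\begin{enumerate}
\item Take $\epsilon_1>0$ with $\sum_{i\le\epsilon_1t}\binom ti2^i\le e^{t/50}$ for all $t$. Lemma~\ref{lem:chain}(b) for $\epsilon_1$ gives $A_1$. Lemma~\ref{lem:shape} for $A_1$ gives $K$ and $C_1$.
\item Put $M_0:=\lceil20C_1\rceil^K$. Take an integer $b$ with $2(b+3)M_0\le e^{b/50}$.
\item Put $M_1:=\lceil C_12^{Kb}\rceil^K$. Take $\epsilon>0$ with $M_1^{2\epsilon}\le e^{b/50}$. Lemma~\ref{lem:chain}(b) for $\epsilon/b$ gives an integer $A_2$.
\item Put $\Lambda:=2C_1^22^{Kb}$, $\delta:=1/(2\Lambda^2(\Lambda+4))$, and $\eta:=1/(200(K+1))$. Lemma~\ref{lem:chain}(d) for $A_2+1$ and $\delta/2$ gives $k_f$.
\item Let $t_{\max}=O(\ln\xi)$ be the least multiple of $b$ with $e^{-ct_{\max}}\le\xi^{-2}$, where $c$ is from Lemma~\ref{lem:chain}(c).
\end{enumerate}
A \emph{stage} is a positive multiple of $b$ not exceeding $\min(t_{\max},n-k_f)$. A \emph{window} is an interval $[j,j+1]$ with $j$ an integer and $|j|\le A_2$.

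\subsection{Pairing Phase}

We give each word $u$ of length at most $n$ a complex \emph{amplitude} $a_u$ and a positive \emph{majorant} $m_u$. These are Lipschitz functions on $\bbR$ with
\begin{equation}\label{eq:inv}
|a_u|\le m_u\le1,\qquad|a_u'|\le m_u,\qquad|m_u'|\le m_u.
\end{equation}
Both equal $1$ for the empty word. To append a letter, set $a_{ui}:=a_u\circ\psi_i$ and $m_{ui}:=m_u\circ\psi_i$. This preserves \eqref{eq:inv}. On $[-A_2-2,A_2+2]$ it improves the derivative bounds to $(1-\varsigma)m_{ui}$ for a constant $\varsigma>0$. We spend this slack on a modification at each stage $t$.

For each window $J$, form a graph on the words of length $t$. With
\[
D:=\xi(\psi_{\tilde u}-\psi_u),\qquad\varkappa:=\frac{\pi_um_u}{\pi_{\tilde u}m_{\tilde u}},
\]
join $u$ and $\tilde u$ if
\begin{equation}\label{eq:edge}
|D|,|D'|,|D''|\le\Lambda\text{ on }J,\qquad|\ln\varkappa|\le10\text{ on }J,\qquad\max_J|D'|\ge20.
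\end{equation}
Choose a maximal matching in this graph.

\subsection{Cancellation Phase}

Let $u,\tilde u$ be matched in $J$. Put $\alpha:=a_u/m_u$ and $\tilde\alpha:=e^{iD}a_{\tilde u}/m_{\tilde u}$. Both take values in the closed unit disc, and $\alpha$ and $e^{-iD}\tilde\alpha$ are $2$-Lipschitz.

Pick $y_1\in J$ with $|D'(y_1)|\ge20$ and $y_2\in J$ at distance $1/\Lambda$ from it. Then $19/\Lambda\le|D(y_2)-D(y_1)|\le1$. So between these points $\alpha-\tilde\alpha$ changes by at least $(18|\tilde\alpha(y_1)|-4)/\Lambda$. Hence either $|\tilde\alpha(y_1)|\le1/2$, or $|\alpha-\tilde\alpha|\ge2/\Lambda$ at one of the two points. In both cases $|\alpha+\tilde\alpha|\le2-\Lambda^{-2}$ somewhere in $J$. Since $\alpha+\tilde\alpha$ is $(\Lambda+4)$-Lipschitz on $J$,
\[
|\alpha+\tilde\alpha|\le2-\tfrac12\Lambda^{-2}\quad\text{on some interval of length $\delta$ in }J.
\]
Let $\chi$ be the tent of height one on that interval. For a small constant $\tau$ put $\gamma:=\tau e^{-10}/(2\Lambda^2)$. Replace
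\[
a_u\ \text{ by }\ a_u+\tau\chi m_u(\tilde\alpha-\alpha),\qquad
a_{\tilde u}\ \text{ by }\ a_{\tilde u}+\tau\chi\varkappa\,m_{\tilde u}e^{-iD}(\alpha-\tilde\alpha),
\]
and then multiply $m_u$ and $m_{\tilde u}$ by $1-\gamma\chi$.

For $0\le y\le1/2$ we have $|(1-y)\alpha+y\tilde\alpha|\le1-2y+y|\alpha+\tilde\alpha|$, and likewise with $\alpha,\tilde\alpha$ exchanged. So the new majorants dominate the new amplitudes. The derivatives change by $O(\tau)$ times the majorant, which the slack absorbs if $\tau$ is small. Different windows have disjoint interiors and do not interfere. Thus \eqref{eq:inv} persists. By the definition of $\varkappa$,
\begin{equation}\label{eq:conserve}
\pi_ua_ue^{i\xi\psi_u}+\pi_{\tilde u}a_{\tilde u}e^{i\xi\psi_{\tilde u}}\quad\text{is unchanged.}
\end{equation}

\subsection{Frequently Matched Paths Are Damped}

Say the path $(w,s)$ is \emph{matched at stage $t$} if $[\lfloor s_t\rfloor,\lfloor s_t\rfloor+1]$ is a window and $w^t$ is matched in it. Let $\mathsf M$ be the number of such stages. We claim that, for a constant $\gamma_1>0$,
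\begin{equation}\label{eq:damp}
\E\bigl[m_w(s)(1+\gamma_1)^{\mathsf M}\bigr]\le1.
\end{equation}

At a stage, let $\chi_u$ be the sum of the tents of $u$. Let $\omega_u$ be the positive part of one minus the distance to the windows in which $u$ is matched (zero if there are none). Define $r_u$ in the same way as $m_u$, but with the factor $(1-\gamma\chi_u)(1+\gamma_1\omega_u)$ at each stage. For small $\tau$ and $\gamma_1$ the slack gives $|r_u'|\le r_u$. So $\ln(\pi_ur_u)$ is $4$-Lipschitz.

Since $n-t\ge k_f$, Lemma~\ref{lem:chain}(d) applies to the middle half of each tent. Summing over the windows in which $u$ is matched gives
\[
\int\chi_u\pi_ur_u\,d\nu_{n-t}\ge c\int\omega_u\pi_ur_u\,d\nu_{n-t}.
\]
If $\gamma_1\le c\gamma$, a stage therefore does not increase $\E r_{w^t}(s_t)=\sum_u\int\pi_ur_u\,d\nu_{n-t}$. Appending a letter does not change it. As $r_w(s)\ge m_w(s)(1+\gamma_1)^{\mathsf M}$, we get \eqref{eq:damp}.

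\subsection{Rarely Matched Paths Are Few}

Call $w$ \emph{slow} if $\xi\psi_w'<\xi^\eta$ somewhere on $\supp f$, and \emph{fast} otherwise. For slow $w$, \eqref{eq:dist} gives $R_n\le C\xi^\eta$. Let $t^*$ be the first multiple of $b$ with $R_{t^*}\le\xi^{2\eta}$. Since $\xi$ is large,
\[
\tfrac12\log_2\xi\le t^*\le n-k_f,\qquad R_{t^*}\ge2^{-b}\xi^{2\eta}.
\]
By Lemma~\ref{lem:chain}(c), $\bbP(\text{slow},\,t^*>t_{\max})\le C/\xi$. We claim that, for $t=kb\le t_{\max}$,
\begin{equation}\label{eq:few}
\bbP(\text{slow},\ t^*=t,\ \mathsf M<\epsilon k)\le Ce^{-ct}.
\end{equation}

By Lemma~\ref{lem:chain}(a,b), at a cost of $Ce^{-ct}$ we may add three conditions:
\begin{itemize}
\item $|s_0|,|s_t|\le t/100$;
\item at most $\epsilon_1t$ of $s_1,\dots,s_t$ lie outside $[-A_1,A_1]$;
\item at most $\epsilon k$ of them lie outside $[-A_2,A_2]$.
\end{itemize}
Condition on $s_t=x$. Each prefix $u=w^t$ now determines $s_0,\dots,s_t$. By \eqref{eq:pi}, a prefix that can occur in our event has
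\begin{equation}\label{eq:mass}
\pi_u(x)\le\xi^{2\eta-1}e^{t/50}(2/3)^t.
\end{equation}
It remains to count these prefixes.

\subsubsection{Labels}
Call a stage $t'\le t$ \emph{quiet} if $|s_{t'}|\le A_2$ and the path is not matched at $t'$. At most $2\epsilon k$ of the $k$ stages are not quiet. The \emph{label} of $u$ records:
\begin{itemize}
\item[(i)] the integer $\lfloor\xi s_0\rfloor$;
\item[(ii)] the indices $p\in[1,t]$ with $|s_p|>A_1$, and the letters $u_p$ at those indices;
\item[(iii)] which stages are quiet;
\item[(iv)] at each stage $t'$, the integer $\lfloor\ln(R_{t'}m_{u^{t'}}(s_{t'}))\rfloor$, taken before the modification at $t'$.
\end{itemize}
From one stage to the next, the integer in (iv) falls by one of $0,\dots,b+2$. So there are at most $C\xi t\,e^{t/50}(2(b+3))^k$ labels.

\subsubsection{Words with One Label}
Fix a label. For $t'=0,b,\dots,t$, define the \emph{jet} of $u$ at $t'$ as $\bigl(\xi\psi_{u^{t'}}^{(j)}(s_{t'})\bigr)_{1\le j\le K}$, and use the maximum norm on $\bbR^K$. Let $\cN(t')$ be the largest size of a set of our words with this label that share all letters after position $t'$ and whose jets at $t'$ have diameter at most $1$. Clearly $\cN(0)\le1$.

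Take such a set for $t'+b$, and two distinct words $u,\tilde u$ in it. Let $p$ be the last position where they differ. They share $s_p$, and (ii) forces $|s_p|\le A_1$. So Lemma~\ref{lem:shape}(b,c) applies to their prefixes of length at least $p$. If $p>t'$, part (b) puts their jets at $t'+b$ at distance at least
\[
C_1^{-1}2^{-Kb}R_{t'+b}\ge C_1^{-1}2^{-Kb-b}\xi^{2\eta}>1,
\]
which is impossible. Hence all words in the set share the letters after $t'$. By Lemma~\ref{lem:shape}(a), their jets at $t'$ have diameter at most $C_12^{Kb}$. Covering by unit cubes gives
\[
\cN(t'+b)\le M_1\cN(t').
\]

Suppose also that $t'$ is quiet, and let $J$ be the window of $s_{t'}$. The prefixes $u^{t'}$ and $\tilde u^{t'}$ satisfy the first condition of \eqref{eq:edge}, by Lemma~\ref{lem:shape}(c) and because (i) gives $|D(s_{t'})|\le1$. They satisfy the second, because (i) and (iv) give $|\ln\varkappa(s_{t'})|\le2$ and $\ln\varkappa$ is $8$-Lipschitz. Both are unmatched in a maximal matching, so the third condition fails. By Lemma~\ref{lem:shape}(c), their jets at $t'$ are within $20C_1$. Thus
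\[
\cN(t'+b)\le M_0\cN(t')\qquad\text{if $t'$ is quiet.}
\]

It follows that $\cN(t)\le M_0^kM_1^{2\epsilon k+1}$. All jets at $t$ have norm at most $C_1\xi^{2\eta}$. So at most $C\xi^{2\eta K}\cN(t)$ words carry the label.

\subsubsection{Total}
Multiply this count by the number of labels and by \eqref{eq:mass}. Since $\xi\le4^t$, we have $\xi^{2\eta(K+1)}\le e^{t/50}$. By the choice of parameters the product is at most $Ct\,e^{t/10}(2/3)^t\le Ce^{-t/4}$. This proves \eqref{eq:few}.

Sum \eqref{eq:few} over $t\ge\frac12\log_2\xi$. Every other slow path with $t^*\le t_{\max}$ has $\mathsf M\ge\epsilon\log_2\xi/(2b)$. So \eqref{eq:damp} gives
\begin{equation}\label{eq:slow}
\E[m_w(s);\,w\text{ slow}]\le C\xi^{-c}.
\end{equation}

\subsection{Estimate the Local Fourier Transforms}

Let $\Delta\ge\Lambda/\xi$. For $j\in\mathbb Z$ put $\Theta_j(x):=(1-|x/\Delta-j|)_+$ and $\sigma_j:=\nu_n([(j-2)\Delta,(j+2)\Delta])$. Then $\sum_j\Theta_j=1$ and $\sum_j\sigma_j=4$.

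Follow the quantity $\E[a_{w^t}(s_t)e^{i\xi s_0}\Theta_j(s_0)]$ as $t$ goes from $0$ to $n$. It starts at
\[
\Phi_j(\xi):=\int\Theta_j(x)e^{i\xi x}\,d\nu_n(x).
\]
Appending a letter does not change it. By \eqref{eq:conserve}, a stage only moves complex mass between points $\psi_u(x)$ and $\psi_{\tilde u}(x)$ that are at most $\Lambda/\xi$ apart. The amount moved is at most $\pi_u(x)$. So a stage changes the quantity by at most $\Lambda\sigma_j/(\xi\Delta)$. There are $O(\ln\xi)$ stages.

At $t=n$, the slow words contribute at most $\E[m_w(s)\Theta_j(s_0);\,w\text{ slow}]$. For a fast word, integrate by parts using \eqref{eq:dist} and \eqref{eq:inv}:
\[
\Bigl|\int a_w\pi_w\,\Theta_j(\psi_w)\,e^{i\xi\psi_w}f\rho\,ds\Bigr|
\le C\xi^{-\eta}\int_{\supp f}\pi_w\,\Theta_j(\psi_w)\,ds+\frac1\xi\int\pi_w\,|\Theta_j'(\psi_w)|\,d\nu_0.
\]
Sum over $w$ and use \eqref{eq:slow}. For a constant $c_0>0$ we obtain
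\begin{equation}\label{eq:local}
|\Phi_j(\xi)|\le e_j(\xi)+\frac{C\ln\xi}{\xi\Delta}\,\sigma_j,\qquad e_j\ge0,\qquad\sum_je_j(\xi)\le C\xi^{-c_0}.
\end{equation}
We take the least such $e_j$, which is continuous in $\xi$ and at most $\sigma_j$.

\subsection{Convergence in $L^1$}

Fix a Schwartz function $g$ whose Fourier transform is $1$ on $[-1/2,1/2]$ and $0$ outside $[-1,1]$. Put $g_\zeta(x):=\zeta g(\zeta x)$ and $\varphi_\zeta:=g_{2\zeta}-g_\zeta$. For large $\zeta$ let $Q:=\zeta^{c_0/2}$ and $\Delta:=Q/\zeta$.

Outside $[(j-2)\Delta,(j+2)\Delta]$, the function $(\Theta_j\nu_n)*\varphi_\zeta$ has $L^1$ norm at most $C\sigma_j/Q$. Inside, Cauchy--Schwarz, Plancherel, and \eqref{eq:local} bound its $L^1$ norm by
\[
C\Bigl(\Delta\int_{\zeta/2}^{2\zeta}|\Phi_j|^2\Bigr)^{1/2}
\le C\Bigl(\Delta\,\sigma_j\int_{\zeta/2}^{2\zeta}e_j\Bigr)^{1/2}+\frac{C\sigma_j\ln\zeta}{\sqrt Q}.
\]
Sum over $j$ and use Cauchy--Schwarz again:
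\[
\|\nu_n*\varphi_\zeta\|_1\le C\sqrt{Q\zeta^{-c_0}}+C\ln\zeta/\sqrt Q\le C\zeta^{-c_0/5}.
\]
Summing over $\zeta,2\zeta,4\zeta,\dots$ gives $\|\nu_n-\nu_n*g_\zeta\|_1\le C\zeta^{-c_0/5}$, uniformly in $n$.

For a second test function $\tilde f$, Lemma~\ref{lem:chain}(e) gives $\|(\nu_n-\tilde\nu_n)*g_\zeta\|_1\le C\zeta e^{-cn}$. Choose $\zeta=e^{cn/2}$. We get a constant $c_1\in(0,1/10]$, independent of $f$ and $\tilde f$, with
\begin{equation}\label{eq:L1}
\int|f_n-\tilde f_n|\,\rho\,dx\le Ce^{-3c_1n}.
\end{equation}

\subsection{Estimate the Exceptional Set}

Let $\cH^d(S)$ be the infimum of $\sum|J_i|^d$ over countable covers of $S$ by intervals.

\subsubsection{Existence of the Limit}
Let $B_n:=\{|f_n-\tilde f_n|>e^{-c_1n}\}$. The function $f_n-\tilde f_n$ is $C3^n$-Lipschitz. So for large $n$ its modulus exceeds $e^{-c_1n}/2$ on every grid interval of length $4^{-n}$ that meets $B_n$. By \eqref{eq:L1}, a bounded set meets $O(4^ne^{-2c_1n})$ such intervals. Hence, for each $A$,
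\begin{equation}\label{eq:content}
\cH^d(B_n\cap[-A,A])=O(e^{-c_1n})\qquad\text{uniformly for }1-c_1/2\le d\le1.
\end{equation}
So the points lying in infinitely many $B_n$ form a set of dimension at most $1-c_1/2$.

Fix $f$. Remove this set for $\tilde f=f_1$, and for every $\tilde f$ that is a normalized trapezoid with rational corners. At each remaining point $x$, the sequence $f_n(x)$ converges to a finite limit $q(x)$, and every $\tilde f_n(x)$ has the same limit. Squeezing an indicator between trapezoids gives
\[
\lambda_0^{-n}T^n1_J(x)\to q(x)\int_J\rho\qquad\text{for every bounded interval }J.
\]

\subsubsection{Positivity of the Limit}
Let $E:=\{x:f_n(x)\to0\}$. Since $2\lambda_0f_{n+1}\ge f_n\circ\phi_i$, both maps $\phi_i$ send $E$ into $E$.

First, $E$ is Lebesgue null. Otherwise it has a density point. By \eqref{eq:greedy}, there are intervals $\psi_w([-2,2])$ that contain this point and shrink to it. Pulling back and using \eqref{eq:dist}, we find that $E$ has full measure in $[-2,2]$. But $\int_{-2}^2q\rho>0$ by \eqref{eq:L1} and Lemma~\ref{lem:chain}(d), a contradiction.

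Next take $\tilde f=f_1$. For every $n$,
\[
E\cap[-2,2]\subset\bigcup_{k\ge n}B_k\ \cup\ \Bigl\{x\in[-2,2]:f_n(x)\le\sum_{k\ge n}e^{-c_1k}\Bigr\}.
\]
The last set is compact, and its measure tends to $0$ because $q>0$ almost everywhere. So for large $n$ it is covered by finitely many intervals of small total length. Using \eqref{eq:content}, first fix a large $n$ and then $d<1$ close to $1$ such that $\cH^d(E\cap[-2,2])\le1/(4e^4)$.

By \eqref{eq:greedy}, every short enough interval $J$ in a bounded set now satisfies $\cH^d(E\cap J)\le|J|^d/2$. Apply this to each member of a cover of $E\cap J$ by subintervals of $J$. It gives $\cH^d(E\cap J)\le\cH^d(E\cap J)/2$. So $E$ has dimension at most $d<1$. Adding $E$ to the sets already removed yields $\mathcal E$. \hfill\IEEEQED

\section{Future Works}

\subsection{Regarding the Exceptional Set}
The full Scaling Assumption requires $\mathcal E$ to be empty. We have not proved this, and our argument does not certify any particular $z$, such as $1/2$. Cancellation takes place on small subintervals, and we cannot exclude that the paths belonging to one value of $z$ keep missing them. Theorem~\ref{thm:region} still covers such a channel, with its own $\mu(W)$.

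\subsection{Regarding Other Channels and Decoders}
For a general BMS channel we do not know whether $p_n^{1/n}$ converges, nor how $\mu(W)$ depends on $W$. Our converse uses successive cancellation through \eqref{eq:sandwich}, and it says nothing about stronger decoders.

\section{Concluding Remarks}

The moderate deviations region of a BMS channel is determined by one number, its scaling exponent. The boundary is the curve $F$, so the shape found in \cite{WD18} is optimal. For almost every erasure channel the exponent is the same, the Scaling Assumption holds, and the gap is known within a constant factor.

\begin{thebibliography}{99}
\bibitem{Arikan09} E.~Ar\i kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~3051--3073, 2009.
\bibitem{AT09} E.~Ar\i kan and E.~Telatar, ``On the rate of channel polarization,'' in \emph{Proc. ISIT}, 2009, pp.~1493--1495.
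\bibitem{HMTU13} S.~H. Hassani, R.~Mori, T.~Tanaka, and R.~Urbanke, ``Rate-dependent analysis of the asymptotic behavior of channel polarization,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~2267--2276, 2013.
\bibitem{HAU14} S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~5875--5898, 2014.
\bibitem{MHU16} M.~Mondelli, S.~H. Hassani, and R.~Urbanke, ``Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, pp.~6698--6712, 2016.
\bibitem{WLVG22} H.-P. Wang, T.-C. Lin, A.~Vardy, and R.~Gabrys, ``Sub-4.7 scaling exponent of polar codes,'' arXiv:2204.11683.
\bibitem{FV14} A.~Fazeli and A.~Vardy, ``On the scaling exponent of binary polarization kernels,'' in \emph{Proc. Allerton}, 2014, pp.~797--804.
\bibitem{GX13} V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' in \emph{Proc. FOCS}, 2013, pp.~310--319.
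\bibitem{WD18} H.-P. Wang and I.~Duursma, ``Polar code moderate deviation: Recovering the scaling exponent,'' arXiv:1806.02405.
\bibitem{WD18b} H.-P. Wang and I.~Duursma, ``Polar-like codes and asymptotic tradeoff among block length, code rate, and error probability,'' arXiv:1812.08112.
\bibitem{Wang21} H.-P. Wang, ``Complexity and second moment of the mathematical theory of communication,'' Ph.D. dissertation, arXiv:2107.06420.
\bibitem{Rapaport24} A.~Rapaport, ``Dimension of self-conformal measures associated to an exponentially separated analytic IFS on $\bbR$,'' arXiv:2412.16753.
\bibitem{BKT25} B.~B\'ar\'any, I.~Kolossv\'ary, and S.~Troscheit, ``On exponential separation of analytic self-conformal sets on the real line,'' arXiv:2509.07888.
\bibitem{BSSS21} B.~B\'ar\'any, K.~Simon, B.~Solomyak, and A.~\'Spiewak, ``Typical absolute continuity for classes of dynamically defined measures,'' arXiv:2107.03692.
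\bibitem{Dolgopyat98} D.~Dolgopyat, ``On decay of correlations in Anosov flows,'' \emph{Ann. of Math.}, vol.~147, pp.~357--390, 1998.
\bibitem{ARW23} A.~Algom, F.~Rodriguez Hertz, and Z.~Wang, ``Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures,'' preprint, 2023.
\bibitem{BS23} S.~Baker and T.~Sahlsten, ``Spectral gaps and Fourier dimension for self-conformal measures with overlaps,'' preprint, 2023.
\bibitem{Wolff00} T.~Wolff, ``Local smoothing type estimates on $L^p$ for large $p$,'' \emph{Geom. Funct. Anal.}, vol.~10, 2000.
\bibitem{BG11} J.~Bourgain and L.~Guth, ``Bounds on oscillatory integral operators based on multilinear estimates,'' \emph{Geom. Funct. Anal.}, vol.~21, 2011.
\bibitem{HMS11} M.~Hairer, J.~C. Mattingly, and M.~Scheutzow, ``Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations,'' \emph{Probab. Theory Related Fields}, vol.~149, 2011.
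\end{thebibliography}

\appendices

\section{Proof of Lemma \ref{lem:tails}}\label{pf:tails}

By \eqref{eq:Z}, one step cannot jump over the bulk. If $Z<a$, one step multiplies $\sqrt Z$ on average by at most $(\sqrt2+\sqrt a)/2<0.73$. If $Z>1-a$, use $1-Z(W'')\le2(1-Z)$ and $1-Z(W')\le(1-Z^2)^2\le4(1-Z)^2$. One step then multiplies $\sqrt{1-Z}$ on average by at most $(\sqrt2+2\sqrt a)/2<0.73$. Splitting according to the last visit to the bulk gives the inequality.

By \eqref{eq:I}, $I_n$ is a martingale whose increments have modulus at most $I_n(1-I_n)\le1/4$. So each step multiplies $\E[I_n(1-I_n)]$ by at least $3/4$ (cf.~\cite{HAU14}). On the other hand, \eqref{eq:I} and the inequality just proved give $\E[I_n(1-I_n)]\le2\sum_{m\le n}p_m\,0.73^{\,n-m}$. Hence $\lambda\ge3/4$.

\section{Proof of Lemma \ref{lem:X}}\label{pf:X}

For $x\ge64$ and $0\le t\le2$ we have $(1+16/x)^{-t}\le1-8t/x$ and $(1-1/x)^{-t}\le1+2t/x$. Since $2^{-t}\ge1/4$,
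\begin{equation}\label{eq:super}
\E[X_{j+1}^{-t}\mid X_j]\le\kappa_tX_j^{-t}.
\end{equation}

(a) Let $j\ge1$ and $i:=\lfloor j/2\rfloor$. Let $S$ count the moves $X\mapsto2X+32$ after time $i$. The numbers $\bbP(S=l)2^{-tl}\kappa_t^{-(j-i)}$ form a binomial law, whose atoms are $O(1/\sqrt j)$. Hence $\bbP(2^S\le y)\le Cy^t\kappa_t^{j-i}/\sqrt j$.

If $X_i\ge2j$, then $X_j\ge2^SX_i/2$. By \eqref{eq:super}, this case contributes at most $CL^t\kappa_t^j/\sqrt j$. If $X_i<2j$, the conditional probability of $X_j\le L$ is at most $L^tX_i^{-t}\kappa_t^{j-i}\le2jL^tX_i^{-t-1}\kappa_t^{j-i}$. This case contributes at most $2jL^t\kappa_{t+1}^i\kappa_t^{j-i}$, which suffices because $\kappa_{t+1}<\kappa_t$.

(b) For $y\ge1$ let $U(x):=\min((y/x)^t,(y/x)^{t+1})$. By \eqref{eq:super},
\[
\E[U(X_{j+1})\mid X_j]\le\kappa_tU(X_j)-\tfrac14(\kappa_t-\kappa_{t+1})\,1\{y\le X_j<2y\}.
\]
Divide by $\kappa_t^{j+1}$ and telescope to get $\sum_j\kappa_t^{-j}\bbP(y\le X_j<2y)\le Cy^t$. Now sum over the powers of two $y\le L$.

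\section{Proof of Lemma \ref{lem:rho}}\label{pf:rho}

As $x\to+\infty$ we have $\psi_0(x)=x+\ln2+o(1)$, $\psi_0'(x)\to1$, and $\psi_1(x)=x/2+o(1)$. By symmetry,
\begin{equation}\label{eq:drift}
e^{-\alpha|x|}\,\cL(e^{\alpha|\cdot|})(x)\to2^{\alpha-1}<3/4\qquad\text{as }|x|\to\infty,\quad\alpha\in\{1/4,1/2\}.
\end{equation}
Let $h:=z(1-z)\le e^{-|x|}$. Then $\int h=1$ and $Th=h(1-h)$. Let $\mathcal K$ be the set of positive $g$ with $\ln g$ $1$-Lipschitz, $\int gh=1$, and $g\le Me^{|x|/4}$. For $M\ge1$ it contains $1$, is convex, and is compact under locally uniform convergence.

For $g\in\mathcal K$, the number $\int(\cL g)h=\int gh(1-h)$ lies in $[3/4,1)$. Consider the continuous map $g\mapsto\cL g/\int(\cL g)h$. It preserves the Lipschitz condition by \eqref{eq:dist}. It preserves the growth bound outside a fixed compact set by \eqref{eq:drift}. On that compact set the growth bound follows from the other two conditions once $M$ is large. The Schauder--Tychonoff theorem gives a fixed point $\rho$.

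\section{Proof of Lemma \ref{lem:chain}}\label{pf:chain}

Let $\cM g:=\cL(\rho g)/(\lambda_0\rho)$ be the Markov operator, and put $V:=Me^{|x|/2}/\rho\ge e^{|x|/4}$. By \eqref{eq:drift}, $\cM V\le\kappa V+C_2$ for some $\kappa<1$ and $C_2$. Hence $\cM^kV\le\kappa^kV+C_3^2$ for some $C_3$. Markov's inequality gives (a).

(b) Let $H\ge1$ and $\bar\kappa:=(1+\kappa)/2$. The ratio $\cM(V+H)/(V+H)$ is at most $1+C_2/H$ everywhere, and at most $\bar\kappa(1+C_2/H)$ where $V\ge H$. Start the chain at $x$, and let $Y$ count the times $j<t$ with $V(x_j)\ge H$. Iterating gives $\E_x\bar\kappa^{-Y}\le2V(x)(1+C_2/H)^t$. Choose $H$ with $1+C_2/H<\bar\kappa^{-\epsilon}$, and put $A:=4\ln H$. Then $\bbP_x(Y>\epsilon t)\le2V(x)e^{-ct}$. Integrate against $\nu_k$.

(c) The derivatives $\psi_i'$ are less than $1$, and are bounded away from $1$ on $[-A,A]$. So the last bound with $\epsilon=1/2$ gives
\begin{equation}\label{eq:contract}
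\sum_{|u|=t}\pi_u(x)\psi_u'(x)\le CV(x)e^{-ct}.
\end{equation}

(d) There is $A'$, independent of $f$, with $\nu_k([-A',A'])\ge1/2$ for all large $k$. By \eqref{eq:dist}, there is a length $l=l(A,A',\delta)$ such that the greedy word $w$ of the midpoint of $J$ has $\psi_w([-A',A'])\subset J$. The finitely many $\pi_w$ with $|w|=l$ are bounded below on $[-A',A']$.

(e) We follow the weak Harris argument of \cite{HMS11}. Let $U:=\sqrt V$, so that $\cM^tU\le\kappa^{t/2}U+C_3$. By Cauchy--Schwarz and \eqref{eq:contract},
\begin{equation}\label{eq:CS}
\Bigl(\sum_{|u|=t}\pi_u\,\psi_u'\cdot U\circ\psi_u\Bigr)^2\le\min(1,CVe^{-ct})(\kappa^tV+C_3^2)\le\varepsilon_t^2U^2,
\end{equation}
where $\varepsilon_t\to0$. The set of pairs with $U(x)+U(y)<8C_3$ is bounded. So there is $p>0$ with $\pi_u(y)\ge p\,\pi_u(x)$ for all such pairs and all words $u$. Put $H:=8C_3/p$ and
\[
[g]_0:=\sup_{x,y}\frac{|g(x)-g(y)|}{U(x)+U(y)+H},\qquad[g]_1:=\|g'/U\|_\infty.
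\]
Differentiate $\sum_u\pi_u\cdot(g\circ\psi_u-g(0))$ and use $|\pi_u'|\le3\pi_u$. This gives $[\cM^tg]_1\le C_4[g]_0+\varepsilon_t[g]_1$, with $C_4$ independent of $t$.

Assume $\kappa^{t/2}\le1/4$ and write $S:=U(x)+U(y)$. If $S\ge8C_3$, then $|\cM^tg(x)-\cM^tg(y)|\le(S/2+H)[g]_0$. If $S<8C_3$, couple the two chains so that with probability $p$ they read a common word of law $\pi_u(x)$. The other part contributes at most $(4C_3+(1-p)H)[g]_0=(1-p/2)H[g]_0$. The common part contributes at most $C\varepsilon_t[g]_1$, by integrating \eqref{eq:CS} from $x$ to $y$. Thus
\[
[\cM^tg]_0\le\vartheta[g]_0+C\varepsilon_t[g]_1
\]
with $\vartheta<1$ independent of $t$.

For all large $t$, the operator $\cM^t$ therefore contracts $[g]_0+\frac{1-\vartheta}{2C_4}[g]_1$ by the factor $(1+\vartheta)/2$. Hence $[\cM^kg]_0\le Ce^{-ck}(\|g\|_\infty+\|g'\|_\infty)$. Integrating against $\nu_0\times\tilde\nu_0$ gives (e).

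\section{Proof of Lemma \ref{lem:shape}}\label{pf:shape}

\subsection{Distortion}

The maps $\sqrt z$ and $1-\sqrt{1-z}$ are univalent self-maps of $\bbC\setminus((-\infty,0]\cup[1,\infty))$. In the coordinate $x$ this domain is the strip $|\operatorname{Im}x|<\pi$. Koebe's distortion theorem gives $|\psi_v^{(j)}|=O_j(\psi_v')$ on $\bbR$, uniformly in $v$.

Put $r:=\psi_v'(x)\in[2^{-|v|},1]$. The chain rule gives $(D\circ\psi_v)^{(j)}=r^jD^{(j)}+\sum_{1\le i<j}O_j(r^i)D^{(i)}$. This system is triangular, so
\begin{equation}\label{eq:faa}
\|D\circ\psi_v\|_x\asymp\max_{1\le j\le K}r^j|D^{(j)}(\psi_v(x))|,
\end{equation}
with constants depending only on $K$. This proves (a) for any $K$.

\subsection{Monodromy}

Let $\mathcal F$ be the set of analytic functions of $z\in(0,1)$ that continue along every path in $\bbC\setminus\{0,1\}$, and all of whose branches on simply connected subdomains of $\bbC\setminus\{0,1\}$ are injective. By Koebe's theorem along chains of discs and by Hurwitz's theorem, the members with $G(1/2)=0$ and $G'(1/2)=1$ form a compact set.

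Every $\psi_u$, with input $z$ and output in the coordinate $x$, lies in $\mathcal F$. Indeed, a composition of $z^2$ and $2z-z^2$ fixes $0$ and $1$ and has no other finite critical values. So its inverse branches continue, are injective, and omit $0$ and $1$.

We claim that no $G_0,G_1\in\mathcal F$ satisfy $G_0(\sqrt z)=G_1(1-\sqrt{1-z})$. Otherwise
\[
G_1(y)=G_0\bigl(\sqrt{2y-y^2}\bigr).
\]
Continue both sides once around the circle $|y|=1/2$, starting at $y=1/2$. The square root avoids $0$ and $1$ and changes sign. On the disc $|y-1|<1$, the new square root is single-valued and lies in the left half-plane, where the continued $G_0$ is single-valued. So the right side takes equal values at $y=1\pm i/2$. But the left side is injective on this disc slit along $[1,2)$. This proves the claim.

\subsection{Compactness}

There are $K\ge2$ and $c>0$ such that, for any words $u_0$ ending in $0$ and $u_1$ ending in $1$,
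\begin{equation}\label{eq:sep}
\|\psi_{u_0}-\psi_{u_1}\|_y\ge c\max(\psi_{u_0}'(y),\psi_{u_1}'(y))\qquad\text{for }|y|\le A+1.
\end{equation}
If not, take counterexamples with $K\to\infty$ and $c\to0$. Subtract from each map its value at $y$, and divide both by $\psi_{u_0}'(y)$. Along a subsequence the points $y$ converge, and the two maps converge to $G_0(\sqrt z)$ and $G_1(1-\sqrt{1-z})$ with $G_0,G_1\in\mathcal F$. The limits have the same Taylor series at one point, contradicting the claim.

Write $D=D_0\circ\psi_v$ with $D_0=\psi_{u_0}-\psi_{u_1}$. Part (b) follows from \eqref{eq:sep} and \eqref{eq:faa}.

For (c), \eqref{eq:sep} and Koebe's bound give $|D_0^{(K+1)}(y)|\le C\|D_0\|_y$ for $|y|\le A+1$. Since $\psi_v$ is $1$-Lipschitz, it maps $J$ into this range. For $r\le1$ we have $r^{K+1}\|D_0\|_y\le\max_{1\le j\le K}r^j|D_0^{(j)}(y)|$. So the chain rule and \eqref{eq:faa} give $|D^{(K+1)}(y)|\le C\|D\|_y$ on $J$. Gr\"onwall's inequality yields the first bound of (c).

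The functions $D'/\|D\|_x$, translated to $[0,1]$, are thus bounded in $C^K$ and precompact in $C^{K-1}$. No limit is zero, because each function has a derivative of order less than $K$ with modulus one at some point. So their suprema are bounded below. This is the second bound of (c).

\end{document}
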